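\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{set-up}[theorem]{Set-up}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\fh}{{\mathfrak h}}

\title[Elliptic fourfolds and the tadpole bound]{An isolated flux vacuum within the tadpole bound on an elliptic Calabi--Yau fourfold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct a self-dual integral flux of charge $140$ which fixes all $804$ complex structure moduli of a smooth elliptic Calabi--Yau fourfold with tadpole bound $204$ and with irreducible fibers in codimension one. This is a counterexample to the refined tadpole conjecture of Bena, Bl{\aa}b\"ack, Gra\~na and L\"ust in F-theory, the setting in which it was posed.
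\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

All varieties in this paper are complex. Our purpose is to show that one short integral cohomology class can fix the complex structure of an elliptic Calabi--Yau fourfold with many moduli.

Let $Y$ be a smooth projective Calabi--Yau fourfold. A {\it flux} is a class $G\in \frac12c_2(Y)+H^4(Y,\Z)$ (see \cite{Wi97}), and its {\it charge} is
$$Q(G)=\tfrac12\,(G,G)\,.$$
We only use fluxes orthogonal to all products of two divisor classes. Such a flux is primitive for every K\"ahler class, and it satisfies the transversality conditions of F-theory when $Y$ is elliptic. It is self-dual for the Hodge star operator exactly when $G^{3,1}=0$. This equation defines a real analytic subset of the Kuranishi space of $Y$, the {\it self-dual locus} of $G$, which is the zero set of the flux potential. We say that $G$ {\it stabilizes all complex structure moduli} at $Y$ if $Y$ is an isolated point of the self-dual locus. For the finiteness properties of these loci, see \cite{BGST}.

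A flux is physically admissible only if it obeys the {\it tadpole bound}
$$Q(G)\le \frac{\chi(Y)}{24}=\frac{8+h^{1,1}+h^{3,1}-h^{2,1}}4\,.$$
Bena, Bl{\aa}b\"ack, Gra\~na and L\"ust \cite{BBGL} conjectured that, in a smooth F-theory compactification with large $h^{3,1}$, no flux within this bound stabilizes all complex structure moduli. Here smoothness includes the absence of the singularities which produce non-abelian gauge groups. Their {\it refined tadpole conjecture} \cite[Section 1.1 and (3.14)]{BBGL} asserts that such a flux must have
\begin{equation}\label{eq:conj}
Q(G)>\tfrac13\,h^{3,1}(Y)\,.
\end{equation}

Their evidence includes a computer search on ${\rm K3}\times{\rm K3}$, with $57$ moduli, and a flux of Braun and Valandro \cite{BV21} on the sextic fourfold, with $426$ moduli. The ratios of charge to moduli in these cases are about $0.44$ and $0.45$. Further support comes from asymptotic Hodge theory \cite{GGHHP}, and Hodge fluxes on symmetric hypersurfaces are studied in \cite{BFLV}, \cite{FL26}. In the other direction, L\"ust and Wiesner \cite{LW22} proposed to use fluxes with $G^{4,0}\ne0$ at symmetric points, and argued that these stabilize a large part of the moduli at small charge. The analogue of \eqref{eq:conj} is known to fail in non-geometric Landau--Ginzburg models (\cite{BBGMSY}, \cite{Iso26}; see also \cite{RSW}). To our knowledge, complete stabilization within the tadpole bound has remained open for elliptic fourfolds with many moduli. We prove the following.

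\begin{theorem}\label{thm:main}
Put $f(s,t,u)=s^{11}t+t^8u+u^3$, and let $Y$ be the blow-up of the three singular points of the hypersurface
$$\overline Y=\{f(s,t,u)=f(s',t',u')\}\subset\PP(1,1,4,1,1,4)\,.$$

1) $Y$ is a smooth projective Calabi--Yau fourfold with $h^{3,1}(Y)=804$ and $\chi(Y)/24=204$, and $c_2(Y)$ is divisible by $2$. It has a flat elliptic fibration $Y\to\PP^3$ with a section, whose fibers are irreducible outside a curve in $\PP^3$.

2) There is a class $G\in H^4(Y,\Z)$, orthogonal to all products of two divisor classes, with
$$Q(G)=140\,,$$
which stabilizes all complex structure moduli at $Y$.
\end{theorem}

\begin{remark}
The ratio $140/804$ is less than $1/5$, and the tadpole is cancelled by $64$ D3-branes. By 1), there is no non-abelian gauge algebra. The conjecture does not say how large $h^{3,1}$ has to be, but $804$ exceeds the number of moduli in both examples above. Stabilization is meant as defined above: the potential has a strict local minimum at $Y$. We do not prove that its Hessian is non-degenerate.
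\end{remark}

The proof has two parts: (i) the construction of $G$, and (ii) the exclusion of flat directions. For (i) we use the K3 surface $v^2=f$, whose transcendental lattice is unimodular and of rank one over $\Z[\zeta_{44}]$. Complex conjugation is an isometry of this lattice, and it gives a self-dual class $R$ on $Y$ of charge $120$. We add to $R$ the difference of two ruled surfaces (Section \ref{sect:flux}).

Part (ii) is harder. The Hessian of the potential has size $1608$, and its entries involve periods of $Y$, so we avoid evaluating it. Our main tool is Theorem \ref{thm:isolation}, which we deduce from the Ax--Schanuel theorem of Bakker and Tsimerman \cite{BT19}. At a point with complex multiplication, each entry of the linearized self-duality equation has a {\it weight}, which records its Hodge type under all Galois conjugations. The theorem allows us to multiply the entries of each weight by an independent variable before testing for invertibility. This turns (ii) into a problem on fractional parts, which we solve with two Dirichlet characters and one counting argument (Sections \ref{sect:coin} and \ref{sect:final}). Ax--Schanuel has been applied to Hodge loci in \cite{BKU}, and the weights are those familiar from Shioda's work on Fermat varieties \cite{Sh79}. No computer calculation is used.

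Two natural problems remain.

\begin{question}
Is the Hessian of the potential of $G$ non-degenerate at $Y$?
\end{question}

\begin{question}
Is there a similar example with $G^{4,0}=0$, or one on a smooth Weierstrass fourfold over $\PP^3$, where $h^{3,1}=3878$?
\end{question}

\section{The elliptic fourfold}\label{sect:fourfold}

This section describes $Y$ and the fourfolds near it. For weighted hypersurfaces we refer to \cite{St77}, \cite{Do82}.

Let $F(s,t,u,s',t',u')$ be a polynomial of degree $12$ for the weights $(1,1,4,1,1,4)$ with an isolated critical point, and let $\overline Y_F$ be the hypersurface it defines. Let $h$ be the hyperplane class of $\PP^3$, with coordinates $(s:t:s':t')$. Let $P\to\PP^3$ be the $\PP^2$-bundle with fiber coordinates $(u:u':z)$ of classes $\xi,\xi,\xi-4h$. We put
$$Y_F=\{z^3F(s,t,u/z,s',t',u'/z)=0\}\subset P\,.$$
The binary cubic $F(0,0,u,0,0,u')$ has simple roots. So $Y_F$ is smooth along $z=0$, and this divisor is the union of three disjoint sections $E_1,E_2,E_3$. The natural morphism $Y_F\to\overline Y_F$ contracts them to three points of type $\frac14(1,1,1,1)$, and is an isomorphism elsewhere. Thus $Y_F$ is the blow-up of these points, and it is smooth. Let $H_F\subset H^4(Y_F,\Q)$ be the pull-back of the primitive cohomology of $\overline Y_F$.

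\begin{lemma}\label{lem:top}
1) The canonical bundle of $Y_F$ is trivial, and $c_2(Y_F)$ is divisible by $2$.

2) The odd Betti numbers of $Y_F$ vanish, and $\xi,E_1,E_2,E_3$ form a basis of $H^2(Y_F,\Q)$. The space $H_F$ is the orthogonal complement of the products of divisor classes, and $\chi(Y_F)=14+\dim H_F$.
\end{lemma}

\begin{proof}
1) We have $Y_F\in|3\xi|=|-K_P|$ and
$$c(Y_F)=(1+h)^4(1+\xi)^2(1+\xi-4h)(1+3\xi)^{-1}\,.$$
Hence $c_2(Y_F)\equiv\xi^2$ modulo $2$. The line bundle $\xi$ is trivial on each $E_i$, so $\xi(\xi-4h)=0$ on $Y_F$. Therefore $\xi^2=4h\xi$ is even.

2) The variety $\overline Y_F$ is a rational homology manifold with the rational cohomology of $\PP^4$ outside the middle degree. The blow-up adds the classes $E_i^j$ in degree $2j$ for $j=1,2,3$. Since $\xi E_i=0$ and $E_iE_j=0$ for $i\neq j$, the products of two divisor classes span $\langle\xi^2,E_1^2,E_2^2,E_3^2\rangle$. The assertions follow.
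\end{proof}

From now on $F=f(s,t,u)-f(s',t',u')$, $Y=Y_F$ and $H=H_F$. The partial derivatives
\begin{equation}\label{eq:partials}
f_s=11s^{10}t\,,\qquad f_t=s^{11}+8t^7u\,,\qquad f_u=t^8+3u^2
\end{equation}
vanish together only at the origin, so the discussion above applies.

\begin{lemma}\label{lem:fibers}
Every fiber of $Y\to\PP^3$ is a reduced plane cubic. The reducible fibers lie over the curve $\{t^{24}=t'^{24},\ s^{11}t=s'^{11}t'\}$.
\end{lemma}

\begin{proof}
The affine part of a fiber is
$$u^3-u'^3+t^8u-t'^8u'+s^{11}t-s'^{11}t'=0\,,$$
and it has three distinct points at infinity. So the fiber is reduced. A line contained in it has the form $u'=\epsilon u+c$ with $\epsilon^3=1$. Comparing coefficients gives $c=0$, $t^8=\epsilon t'^8$ and $s^{11}t=s'^{11}t'$.
\end{proof}

\section{Characters and weights}\label{sect:char}

Here we split $H_\C$ into lines and attach a weight to each of them. The cyclic group
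$$\Gamma=\{g_\zeta:(s,t,u)\mapsto(\zeta s,\zeta^{-11}t,\zeta^{88}u)\mid \zeta^{264}=1\}$$
preserves $f$, so $\Gamma\times\Gamma$ acts on $Y$. We put $U=(\Z/264)^\times$ and write $\langle x\rangle$ for the fractional part of $x$.

By \eqref{eq:partials}, we have $u^3=0$ and $s^{10}u^2=0$ in the Jacobian ring $J(f)$. So $J(f)$ is spanned by the monomials $s^{a-1}t^{b-1}u^{c-1}$ with
$$1\le a\le10,\ 1\le b\le8,\ 1\le c\le3\,,\qquad\text{or}\qquad a=11,\ b=1,\ 1\le c\le2\,.$$
Their number is the Milnor number $242$, so they form a basis. The {\it index} of such a monomial is
$$e=a-11b+88c\in\Z/264\,.$$
Thus $g_\zeta$ multiplies $s^at^bu^c$ by $\zeta^e$. Distinct basis monomials have distinct indices. The indices which occur are the $240$ classes prime to $11$, together with $88$ and $176$. The monomial $1$ has index $78$, and a basis monomial is not divisible by $s$ exactly when $e\equiv1\bmod 11$. Note also that $e\equiv a+b+4c\bmod 12$.

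Put $\theta(e)=\frac32-\frac{a+b+4c}{12}$. Then $\theta(88)=-\theta(176)=\frac16$, and
\begin{equation}\label{eq:theta}
\theta(e)=\tfrac32-\langle x\rangle-\langle-3x\rangle-\langle24x\rangle\qquad\text{for } x=e/264,\ 11\nmid e\,.
\end{equation}
Indeed, $\langle24x\rangle=a/11$, $\langle-3x\rangle=(b-\langle24x\rangle)/8$ and $\langle x\rangle=(c-\langle-3x\rangle)/3$. In particular $\theta$ is odd.

We use the Griffiths--Steenbrink description of $H$ (\cite{Gr69}, \cite{St77}, \cite{Do82}). Residues identify $H^{4-j,j}$ with the part of degree $12j$ of $J(F)=J(f)\otimes J(f)$. Under this identification, the derivative of the period map in the direction of a polynomial of degree $12$ is multiplication by that polynomial, up to a non-zero constant for each $j$. It follows that
$$H_\C=\bigoplus_{e+e'\equiv0\ (12)}H_{(e,e')}\,,$$
where $H_{(e,e')}$ is the line on which $(g_\zeta,g_{\zeta'})$ acts by $\zeta^e\zeta'^{e'}$. This line has Hodge type $(2+i,2-i)$ with $i=\theta(e)+\theta(e')$. The element $k\in U={\rm Gal}(\Q(\zeta_{264})/\Q)$ carries $H_n$ to $H_{kn}$, and $H_n$ pairs non-trivially only with $H_{-n}$. We have
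$$H^{4,0}=H_\omega\,,\qquad\omega=(78,78)\,.$$

\begin{definition}
The {\it weight} of an index $e$ is the function $[e]:U\to\Q$, $k\mapsto\theta(ke)$. The weight of a pair $n=(e,e')$ is $[n]=[e]+[e']$.
\end{definition}

The indices $e\equiv6\bmod12$ are the twenty classes $78k$ with $k\in(\Z/44)^\times$. They belong to the monomials of degree $0$, $12$ and $24$, and there is only one monomial in each of the degrees $0$ and $24$. Hence
\begin{equation}\label{eq:delta}
[78](k)=\pm1\ \text{ if } k\equiv\pm1\bmod 44\,,\qquad [78](k)=0\ \text{ otherwise.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main} 1)]
The residue classes $4$ and $8$ modulo $12$ contain $21$ indices each, and the other ten contain $20$ each. So $\dim H=10\cdot20^2+2\cdot21^2=4882$ and $\chi(Y)=4896$. There are $455+2\cdot165+3\cdot35+4=894$ monomials of degree $12$, and the Jacobian ideal has dimension $4\cdot4+2\cdot37=90$ in that degree. So $h^{3,1}(Y)=804$. The rest is Lemmas \ref{lem:top} and \ref{lem:fibers}.
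\end{proof}

Let $\sM$ be the set of the $804$ basis monomials of $J(F)$ of degree $12$. We identify each $m\in\sM$ with its pair of indices. Let $B\subset\C^{\sM}$ be the Zariski open set of those $(b_m)$ for which $F+\sum b_mm$ has an isolated critical point. Let $C_m\in{\rm End}(H_\C)$ be the derivative of the period map at $0\in B$ in the direction $\partial_m=\partial/\partial b_m$, regarded as an operator of Hodge type $(-1,1)$. It is skew for the intersection form, and for $m,m'\in\sM$ we have
\begin{equation}\label{eq:C}
C_mH_n\subset H_{n+m-\omega}\,,\qquad C_mH_\omega=H_m\,,\qquad C_mH_{m'}=0\ \text{ if } mm'=0 \text{ in } J(F)\,.
\end{equation}
The middle equality shows that the Kodaira--Spencer map is bijective. So the germ $(B,0)$ is the Kuranishi space of $Y$.

\begin{definition}
An element $m=(e,e')\in\sM$ is {\it split} if $e\equiv6\bmod12$, and {\it mixed} otherwise.
\end{definition}

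The split elements are $(78k,78)$ and $(78,78k)$ with $k\not\equiv\pm1\bmod44$. They give the $36$ deformations of the form $f_1(s,t,u)-f_2(s',t',u')$. No Galois conjugate of a mixed $m$ equals $\pm\omega$, so its weight takes values in $\{-1,0,1\}$.

\section{A K3 surface and the flux}\label{sect:flux}

We now construct the two summands of $G$. Let $S$ be the minimal resolution of $\{v^2=f\}\subset\PP(1,1,4,6)$. It is an elliptic K3 surface over the line $(s:t)$, and it is Kond\=o's surface with an automorphism of order $44$ \cite{Ko92}. Its quotient by $v\mapsto-v$ is the Hirzebruch surface $\mathbb F_4$. So the invariant lattice of this involution is the unimodular plane spanned by a fiber and the zero section, and the anti-invariant lattice $L\subset H^2(S,\Z)$ is unimodular of signature $(2,18)$.

The element $g_\zeta$ acts on $H^{2,0}(S)$ by $\zeta^{78}$. This character has order $44$, and $\varphi(44)=20$. Therefore $L_\C$ is the sum of twenty Galois conjugate eigenlines $L_e$, one for each index $e\equiv6\bmod12$.

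\begin{lemma}\label{lem:R}
There is a class $R\in H^4(Y,\Z)$ of the form $R=\sum_{e\equiv6\,(12)}R_e$, where $R_e\in H_{(e,e)}$ and $(R_e,R_{-e})=12$.
\end{lemma}

\begin{proof}
The surface $S$ is defined over $\R$. Its complex conjugation induces an involutive isometry $c$ of $L$ with $cgc=g^{-1}$ for $g\in\Gamma$. Since $L$ is unimodular, $c$ is an integral class in ${\rm End}(L)=L\otimes L\subset H^4(S\times S,\Z)$. We can choose $l_e\in L_e$ with $cl_e=l_{-e}$ and $(l_e,l_{-e})=1$, and then $c=\sum l_e\otimes l_e$. So $c$ lies in the rational Hodge structure $N$ with $N_\C=\bigoplus L_e\otimes L_e$. The space $N_\C$ is spanned by the Galois conjugates of the line $N^{4,0}$.

Consider the double cover
$$\{f(s,t,u)=f(s',t',u')=v^2\}\subset\PP(1,1,4,1,1,4,6)$$
of $\overline Y$. It maps rationally to $S\times S$ by $((s:t:u:v),(s':t':u':v))$. This map has degree $6$, because there are six ways to rescale the second point so that the last coordinates agree. Choose a smooth projective model with morphisms $p$ to $Y$ and $q$ to $S\times S$, of degrees $2$ and $6$.

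A generator $\eta$ of $q^*N^{4,0}$ is a holomorphic form invariant under $v\mapsto-v$, so $p^*p_*\eta=2\eta$. The kernel of $(p^*p_*-2)q^*$ is defined over $\Q$, and hence contains all of $N$. Thus $p_*q^*$ multiplies the intersection form of $N$ by $2\cdot6=12$. It maps $N^{4,0}$ onto $H_\omega$, and so, by Galois conjugation, $L_e\otimes L_e$ onto $H_{(e,e)}$. We take $R=p_*q^*c$.
\end{proof}

Fix a primitive $88$-th root of unity $\zeta$ and put $g=g_\zeta$. Then $g$ fixes $u$. The fourfold $Y$ contains the two surfaces
$$\Pi=\{s'=s,\ t'=t,\ u'=u\}\,,\qquad\Pi'=\{s'=\zeta s,\ t'=\zeta^{-11}t,\ u'=u\}\,.$$

\begin{lemma}\label{lem:gamma}
The class $\gamma=[\Pi]-[\Pi']$ lies in $\bigoplus_eH_{(e,-e)}\subset H^{2,2}$, and $(\gamma,\gamma)=40$.
\end{lemma}

\begin{proof}
The automorphism $(1,g)$ carries $\Pi$ to $\Pi'$, and it preserves $\xi$ and each $E_i$. So $\gamma\in H$ by Lemma \ref{lem:top}. Both surfaces are stable under the diagonal copy of $\Gamma$, which proves the first assertion.

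The two surfaces lie over disjoint lines of $\PP^3$, so $(\gamma,\gamma)=2\,\Pi^2$. On $\Pi\cong\mathbb F_4$ we have $h^2=0$, $h\xi=1$ and $\xi^2=4$. The normal bundle of $\Pi$ in $Y$ has total Chern class
$$(1+h)^2(1+\xi)(1+3\xi)^{-1}=(1+2h)(1-2\xi+6\xi^2)\,.$$
Hence $\Pi^2=24-4=20$.
\end{proof}

We put
$$G=R+\gamma\in H\,.$$
This class is integral. The lines $H_{(e,e)}$ with $e\equiv6\bmod12$ have type $(4,0)$, $(2,2)$ or $(0,4)$, so $G$ is self-dual. No index satisfies $e=-e$, so $(R,\gamma)=0$ and
\begin{equation}\label{eq:charge}
Q(G)=\tfrac12(240+40)=140\,.
\end{equation}

\section{An isolation criterion}\label{sect:crit}

The result of this section, Theorem \ref{thm:isolation}, does not depend on our particular fourfold.

\begin{set-up}\label{set-up}
Let $B$ be a smooth quasi-projective variety with a polarized integral variation of Hodge structure of weight $4$. Let $H$ be the rational fiber at a point $0\in B$, and put $T=T_0B$. Assume that $H_\C$ is a direct sum of lines $H_n$, each of pure Hodge type, which are defined over a cyclotomic field and permuted by its Galois group $U$. Define $[n]:U\to\Z$ by requiring that the conjugate of $H_n$ by $k$ have type $(2+[n](k),2-[n](k))$. Let $G\in H$ satisfy $G^{3,1}=0$.
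\end{set-up}

We give a linear map $H_n\to H_{n'}$ the weight $[n']-[n]$. For $v\in T$ let $C_v$ be the derivative of the period map, an operator of type $(-1,1)$, and let $C_v=\sum_wC_{v,w}$ be its decomposition by weights. For a family of complex numbers $y=(y_w)$ we define a complex linear map
\begin{equation}\label{eq:Phi}
\Phi_y:T\oplus\overline T\longrightarrow H^{3,1}\oplus H^{1,3}\,,\qquad
\Phi_y(v,\overline{v'})=\sum_wy_w\big(C_{v,w}+\overline{C_{v',w}}\big)G\,.
\end{equation}
When all $y_w$ equal $1$, this is the linearization of the self-duality equation, up to a constant factor.

\begin{theorem}\label{thm:isolation}
In Set-up \ref{set-up}, suppose that $\Phi_y$ is injective for some $y$. Then $0$ is an isolated point of the self-dual locus of $G$.
\end{theorem}

We need two known results. Let $X$ be a smooth irreducible quasi-projective variety with a polarized integral variation of Hodge structure, and let $o\in X$. Let $\mathbf H$ be the identity component of the Zariski closure of the monodromy group at $o$. It is defined over $\Q$. Let $\fh$ be its Lie algebra, and let $\check D$ be the $\mathbf H(\C)$-orbit of the Hodge filtration at $o$.

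\begin{theorem}[Deligne, Andr\'e; see \cite{An92}]\label{thm:Andre}
The algebra $\fh$ is a Hodge substructure of the endomorphisms of the fiber at $o$. The orbit $\check D$ is a smooth projective variety, and the local period map at $o$ takes values in $\check D$.
\end{theorem}

\begin{theorem}[Bakker--Tsimerman]\label{thm:AS}
Let $\phi:(\C,0)\to(X,o)$ be a non-constant holomorphic germ with Zariski dense image. If the local period map sends this image into an irreducible algebraic subvariety $\sV\subset\check D$, then ${\rm codim}_{\check D}\sV<\dim X$.
\end{theorem}

This is \cite[Theorem 1.1]{BT19} applied to $X\times\sV$. If the inequality failed, the intersection of $X\times\sV$ with the graph of the period map would have a component of excess dimension containing the germ. The image of $\phi$ would then lie in a proper weak Mumford--Tate subvariety of $X$, and these are algebraic.

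\begin{proof}[Proof of Theorem \ref{thm:isolation}]
Let $\overline B$ be the complex conjugate variety. The given local system, with the conjugate Hodge filtration, is a polarized variation on $\overline B$. We consider the direct sum of the two variations on $B\times\overline B$. Its fiber at $(0,0)$ is $H\oplus H$, with Hodge filtration $(\mathcal F_0,\overline{\mathcal F}_0)$.

A pair of filtrations $(\mathcal F,\mathcal F')$ near $(\mathcal F_0,\overline{\mathcal F}_0)$ splits $H_\C$ into the spaces $\mathcal F^p\cap\mathcal F'^{4-p}$. Let $W(\mathcal F,\mathcal F')$ act on the $p$-th space by $(-1)^p$, and put
$$\Theta(\mathcal F,\mathcal F')=W(\mathcal F,\mathcal F')G-G\,.$$
Then $\Theta$ is a rational map, regular at $(\mathcal F_0,\overline{\mathcal F}_0)$, and $\Theta(\mathcal F_b,\overline{\mathcal F}_b)=0$ is the equation of the self-dual locus. Let $A_1$ and $A_2$ be endomorphisms of $H_\C$ of types $(-1,1)$ and $(1,-1)$. Then $A_1$ preserves $\overline{\mathcal F}_0$ and $A_2$ preserves $\mathcal F_0$. So the pair $(A_1,A_2)$ moves $(\mathcal F_0,\overline{\mathcal F}_0)$ to first order in the same way as $A=A_1+A_2$ acting on both filtrations. Since $A$ anticommutes with $W$ and $WG=G$, we get
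\begin{equation}\label{eq:dTheta}
d\Theta(A_1,A_2)=(AW-WA)G=2(A_1+A_2)G\,.
\end{equation}

Suppose that $0$ is not isolated. Then the complex analytic set $\Theta=0$ in $B\times\overline B$ has positive dimension at $(0,0)$, so it contains a non-constant holomorphic curve germ through $(0,0)$. Let $X$ be a resolution of the Zariski closure of this germ. The germ lifts to $\phi:(\C,0)\to(X,o)$ for some point $o$ over $(0,0)$. We pull the variation back to $X$ and form $\fh$ and $\check D$.

Let $\delta$ be the operator which acts by $p-2$ on the $(p,4-p)$-part of $H_\C\oplus H_\C$. It normalizes $\fh_\C$ by Theorem \ref{thm:Andre}. As $\fh$ is defined over $\Q$, all Galois conjugates of $\delta$ normalize $\fh_\C$ too. These conjugates are the operators, one for each $k\in U$, which act on $H_n$ by $[n](k)$ in the first summand and by $-[n](k)$ in the second. Thus $\fh_\C$ is the sum of its joint eigenspaces under them. The complex conjugate of the line $H_n$ has weight $-[n]$, because $U$ is abelian. Hence the joint eigencomponents of $(C_v,\overline{C_{v'}})$ are the pairs $(C_{v,w},\overline{C_{v',w}})$.

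Consider the inverse image of $\check D$ under the local period map of $B\times\overline B$. It contains the image of a neighborhood of $o$, so its dimension at $(0,0)$ is at least $\dim X$. Its Zariski tangent space $T'\subset T\oplus\overline T$ therefore has dimension at least $\dim X$. For $(v,\overline{v'})\in T'$, the element $(C_v,\overline{C_{v'}})$ is tangent to $\check D$. It has type $(-1,1)$ on $H\oplus H$, and $\fh_\C$ is graded by Hodge type, so it belongs to $\fh_\C$. By the previous paragraph,
$$\sum_wy_w\,(C_{v,w},\overline{C_{v',w}})\in\fh_\C\,.$$
By \eqref{eq:dTheta}, $d\Theta$ maps this tangent vector of $\check D$ to $2\Phi_y(v,\overline{v'})$. Since $\Phi_y$ is injective, $\Theta|\check D$ has rank at least $\dim X$ at $(\mathcal F_0,\overline{\mathcal F}_0)$. So every component of $\{\Theta=0\}\cap\check D$ through that point has codimension at least $\dim X$ in $\check D$. The closure of one of these components contains the periods of $\phi$. This contradicts Theorem \ref{thm:AS}.
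\end{proof}

\section{Split deformations}\label{sect:split}

We return to $Y$ and treat the $36$ split directions. Along them the problem looks like the one on ${\rm K3}\times{\rm K3}$, and we use the eigenvalue test known in that case \cite{BHLV}. The tensor decomposition below is an instance of the inductive structure of Shioda and Katsura \cite{SK79}.

The subgroup $\mu_{12}\subset\Gamma$ acts by weighted scalars. Let $\iota$ be a generator, acting on the first three variables only. Let $V\subset H_\R$ be its $(-1)$-eigenspace, so that $V_\C$ is the sum of the $H_{(e,e')}$ with $e\equiv6\bmod12$. Let $G_V$ be the component of $G$ in $V$.

\begin{lemma}\label{lem:split}
The $72$ vectors $C_mG_V$ and $\overline{C_m}G_V$, with $m$ split, are linearly independent.
\end{lemma}

\begin{proof}
Let $M=\{f=1\}\subset\C^3$. The open subset $\{f(s,t,u)\neq0\}$ of $\overline Y$ is $(M\times M)/\mu_{12}$. On its complement $\iota$ is part of a $\C^\times$-action, so it acts trivially on the cohomology there. The Milnor fiber $M$ has compactly supported cohomology only in degrees $2$ and $4$. Also $M/\mu_6$ is the open part $v\neq0$ of $\{v^2=f\}$, so the $(-1)$-eigenspace of $\iota$ on $H^*_c(M,\R)$ is $L_\R$. The K\"unneth formula now gives an equivariant isomorphism of Hodge structures
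$$V\cong L_\R\otimes L_\R={\rm End}(L_\R)\,,$$
which we rescale to be an isometry. The same construction applies to every nearby polynomial $f_1-f_2$. So this is an isomorphism of variations over the split deformations.

The space $L_\R$ is the orthogonal sum of the ten definite planes $P_k$ underlying $L_{78k}\oplus L_{-78k}$, where $k\in(\Z/44)^\times/\pm1$. The plane $P_1$ underlies $H^{2,0}\oplus H^{0,2}$. By Lemma \ref{lem:R}, the endomorphism $R$ acts on each $P_k$ as $\sqrt{12}$ times a reflection. In $(M\times M)/\mu_{12}$ the surfaces $\Pi$ and $\Pi'$ are the images of the diagonal and of the graph of $g$. So the component of $\gamma$ in $V$ is $\kappa(1-g^{\pm1})$ for a real number $\kappa\neq0$. It acts on $P_k$ as $\beta_k$ times a rotation, where
$$\beta_k=|\kappa|\cdot|1-\zeta^{78k}|\,.$$
Since $\zeta^{78}$ has order $44$, the ten numbers $\beta_k$ are positive and distinct, and this component has norm $40\kappa^2$. The intersection form is positive definite on the real $(2,2)$-part of $H$. So Lemma \ref{lem:gamma} gives $|\kappa|\le1$, and $\beta_k\le2<\sqrt{12}$.

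The singular values of $G_V$ on $P_k$ are thus $\sqrt{12}\pm\beta_k$. It follows that $G_V$ is invertible, and that the eigenvalues of $G_V^\dagger G_V$ on $P_1$ differ from those on $P_1^\perp$. Here $\dagger$ denotes the adjoint.

Let $v$ be a complex linear combination of the split $\partial_m$. On $V$ we have $C_v+\overline{C_v}=A\otimes1+1\otimes A'$, where $A$ and $A'$ are real skew operators which exchange $P_1$ and $P_1^\perp$. Suppose that $(C_v+\overline{C_v})G_V=0$, that is, $A'G_V=G_VA$. Taking adjoints shows that $A$ commutes with $G_V^\dagger G_V$. Hence $A=0$, and then $A'=0$. So $C_v$ vanishes on $H_\omega$, and $v=0$ by \eqref{eq:C}. Complexifying this injective real linear map proves the lemma.
\end{proof}

\section{Coincidences of weights}\label{sect:coin}

The two lemmas of this section contain the arithmetic needed for the mixed directions. If $H_n$ has type $(2,2)$ and $G$ has a non-zero component in it, then $n$ is of one of two kinds:
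\begin{itemize}
\item[(R)] $n=(78l,78l)$ with $l\not\equiv\pm1\bmod44$, so that $[n]=2[78l]$;
\item[($\Pi$)] $n=(e,-e)$, so that $[n]=0$.
\end{itemize}
The value $l=23$ plays a special role. The index $78\cdot23=210$ belongs to $t^4u^2$, and $-210=54$ belongs to $s^9t^3$. We put $\nu=(210,210)$, and we call a mixed $m\in\sM$ {\it exceptional} if $[m]=[78]+[210]$.

\begin{lemma}\label{lem:coin}
Let $m',m''\in\sM$ with $m'$ mixed, and let $n$ be of kind {\rm(R)} or $(\Pi)$. If
$$[m']+[m'']=[\omega]+[n]\,,$$
then either $n=\nu$, or $n$ is of kind $(\Pi)$ and $m'$ is exceptional.
\end{lemma}

\begin{proof}
Let $\chi_1$ be the non-trivial character modulo $4$. Let $\psi$ be the even character modulo $11$ with $\psi(3)=e^{2\pi i/5}$, and put $\chi_2=\chi_1\psi$. For $\chi\in\{\chi_1,\chi_2\}$ and a function $w$ on $U$, put
$$\widehat w(\chi)=\tfrac18\sum_{k\in U}\overline\chi(k)w(k)\,.$$
By \eqref{eq:delta}, $\widehat{[78l]}(\chi)=\chi(l)$.

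For a reduced fraction $a/d$ with $d\mid264$, the distribution relation of the first Bernoulli function gives the standard formula
$$\frac1{|U|}\sum_{k\in U}\overline\chi(k)\Big(\Big\langle\frac{ka}d\Big\rangle-\frac12\Big)=\frac{\chi(a)\,B_{1,\overline\chi}}{\varphi(d)}\prod_{p\mid d}(1-\overline\chi(p))$$
if the conductor of $\chi$ divides $d$. The sum is $0$ otherwise. For $11\nmid e$, write $e/264=a/(11r)$ in lowest terms, so that $r\mid24$. We apply the formula to the three terms of \eqref{eq:theta} and divide by the result for $78/264=13/44$. This gives
$$\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccc}
r&4&8&12&24&1,2,3,6\\ \hline
\overline\chi(a)\chi(13)\,\widehat{[e]}(\chi)&1&\frac12&-\frac\tau2&-\frac\tau4&0
\end{array}\qquad\text{with }\ \tau=\frac{1+\overline\chi(3)}{1-\chi(3)}\,.$$
The functions $[88]$ and $[176]$ depend only on $k$ modulo $3$, so they also give $0$. We have $\tau=0$ for $\chi_1$, and $|\tau|=\tan\frac\pi5<1$ for $\chi_2$.

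Neither index of a mixed $m=(e,e')$ has $r=4$. If one has $r=8$, then so does the other, and $e+e'\equiv0\bmod12$ gives $\chi_1(a)+\chi_1(a')=0$. Therefore
\begin{equation}\label{eq:mixed}
\widehat{[m]}(\chi_1)=0\qquad\text{and}\qquad|\widehat{[m]}(\chi_2)|\le1\qquad\text{for every mixed } m\,.
\end{equation}
Now suppose that a function $[78]+[78l]$, with $l\not\equiv\pm1\bmod44$, satisfies the two conditions in \eqref{eq:mixed}. Then $\chi_1(l)=-1$ and $|1-\psi(l)|\le1$. Since $2\sin\frac\pi5>1$, we get $\psi(l)=1$, and hence
\begin{equation}\label{eq:23}
l\equiv23\bmod44\,.
\end{equation}

Assume first that $m''$ is mixed. Then $\frac12([m']+[m''])=[78]+\frac12[n]$ satisfies the conditions in \eqref{eq:mixed}. This excludes $[n]=0$, and \eqref{eq:23} gives $n=\nu$.

Assume next that $m''$ is split, so that $[m'']=[78]+[78k]$ with $k\not\equiv\pm1$. Then $[m']=[78]-[78k]+[n]$. If $n$ is of kind $(\Pi)$, then \eqref{eq:23} with $l=-k$ shows that $m'$ is exceptional. If $n=(78l,78l)$, we evaluate at $l^{-1}$. Since $[m']$ takes values in $\{-1,0,1\}$, we find $k\equiv l$. Thus $[m']=[78]+[78l]$, and $n=\nu$ by \eqref{eq:23}.
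\end{proof}

We call $m\in\sM$ {\it $s$-free} if it is divisible by neither $s$ nor $s'$. This means that both of its indices are $1$ modulo $11$. For a function $w$ on $U$ put
$$\lambda(w)=\sum_{k\equiv2\,(11)}w(k)-\sum_{k\equiv8\,(11)}w(k)\,.$$

\begin{lemma}\label{lem:sfree}
We have $\lambda([78])=\lambda([210])=0$, and $\lambda([m])>0$ for every mixed $s$-free $m$. In particular, an exceptional element is not $s$-free.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{eq:delta}. Let $e\equiv1\bmod11$ and $e\not\equiv6\bmod12$. Then $e/264=\frac6{11}+\rho_0$, where $\rho_0\in\Q/\Z$ has order $r\mid24$ with $r\neq4$. As $k$ runs over the classes $2$ and $8$ modulo $11$, the number $ke/264$ runs over $\frac1{11}+\rho$ and $\frac4{11}+\rho$ respectively. Each $\rho$ of order $r$ occurs equally often. For $x=\frac1{11}+\rho$ and for $x=\frac4{11}+\rho$, the right side of \eqref{eq:theta} equals
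$$\tfrac12+2\rho-\lfloor3x\rfloor+\lfloor x\rfloor\,.$$
So $\rho$ contributes to $\lambda([e])$ a positive multiple of the number of points of $\frac13\Z\setminus\Z$ between $\rho+\frac1{11}$ and $\rho+\frac4{11}$. For $\rho=1/r$ there is such a point: it is $\frac43$ if $r=1$, $\frac23$ if $r=2,3$, and $\frac13$ if $r\ge6$. Hence $\lambda([e])>0$.
\end{proof}

\section{Ruling out flat directions}\label{sect:final}

It remains to check the hypothesis of Theorem \ref{thm:isolation}. We regard the $y_w$ as independent variables and $\Phi_y$ as a square matrix of size $1608$. Each $m\in\sM$ labels two columns, $\partial_m$ and $\overline{\partial_m}$, and two rows, $H_m$ and $H_{-m}$. By \eqref{eq:C}, \eqref{eq:Phi} and the skewness of $C_m$, the matrix has only the following entries.
\begin{itemize}
\item[(a)] The two diagonal entries with label $m$ are non-zero multiples of $y_{[m]-[\omega]}$. They come from the component $R_{78}\neq0$ of $G$.
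\item[(b)] Let $mm'\neq0$ in $J(F)$, and let $n=m+m'-\omega$ be of kind (R) or $(\Pi)$. Then a multiple of $y_{[n]-[m']}$ stands in row $H_{-m'}$ and column $\partial_m$, and another in row $H_{m'}$ and column $\overline{\partial_m}$. We call these {\it $n$-entries}.
\end{itemize}

\begin{theorem}\label{thm:det}
The polynomial $\det\Phi_y$ is not zero.
\end{theorem}

\begin{proof}
Set $y_w=0$ unless $w=[m'']-[\omega]$ for some $m''\in\sM$. By Lemma \ref{lem:coin}, the only off-diagonal entries which survive in a mixed row are $\nu$-entries, and entries of kind $(\Pi)$ in exceptional rows.

Suppose that a $\nu$-entry joins $m$ and $m'$. In each factor $J(f)$, the product of the two monomials is a non-zero multiple of $t^4u^2$. So it has degree $12$, and its exponent of $s$ is divisible by $11$. Since $s^{11}t=0$, this exponent is $0$. Thus $m$ and $m'$ are $s$-free, and by Lemma \ref{lem:sfree} neither is exceptional. Moreover $m=\nu+\omega-m'$ is determined by $m'$, and it is mixed if $m'$ is.

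Let $\sM_1$ be the set of mixed elements which are not exceptional, and let $\sM_2=\sM\setminus\sM_1$. We have shown that the rows of $\sM_1$ have entries only in the columns of $\sM_1$. So the determinant is the product of the determinants of the two diagonal blocks. We treat these in turn.

\medskip
\noindent{\bf The block $\sM_1$.} This is a direct sum of non-zero $1\times1$ blocks and of $2\times2$ blocks, one for each ordered pair $(m,m')$ joined by $\nu$-entries. The determinant of a $2\times2$ block has the form
$$c\,y_{[m]-[\omega]}\,y_{[m']-[\omega]}+c'\,y_{[\nu]-[m]}\,y_{[\nu]-[m']}\,,\qquad c\neq0\,.$$
By Lemma \ref{lem:sfree}, $\lambda$ is positive on the first two subscripts and negative on the last two. So the two terms cannot cancel.

\medskip
\noindent{\bf The block $\sM_2$.} Consider first the submatrix $\Psi$ whose rows and columns are split. In a column with label $m=(e,78)$ or $(78,e)$, an entry of kind (R) has $[n]=2[e]$ and $[m']=[78]+[e]$. An entry of kind $(\Pi)$ has $[m']=[78]-[e]$. In both cases
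$$[n]-[m']=[e]-[78]=[m]-[\omega]\,.$$
So all entries in this column of $\Psi$ carry the same variable $y_{[e]-[78]}$. When all variables equal $1$, the columns of $\Psi$ are the vectors of Lemma \ref{lem:split}, and $\Psi$ is invertible.

Put $y_*=y_{-[78]-[210]}$. In an exceptional row, all off-diagonal entries are multiples of $y_*$, while the diagonal entry carries the different variable $y_{[210]-[78]}$. In $\Psi$, the variable $y_*$ occurs exactly in the four columns with labels $(54,78)$ and $(78,54)$.

These four columns vanish in the exceptional rows. Indeed, suppose that an entry of kind $(\Pi)$ joins $m=(54,78)$ and $m'=(e,e')$. Then $s^9t^3m'\neq0$, so $s$ does not divide $m'$, and $e\equiv1\bmod11$. The two indices of $m+m'-\omega$ have sum zero, so $e+e'=24$, and $e'\equiv1\bmod11$ as well. Thus $m'$ is $s$-free, and it is not exceptional. The case $m=(78,54)$ is symmetric.

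We may therefore divide these four columns of the block by $y_*$. After doing so, we set $y_*=0$ and all other remaining variables equal to $1$. Each exceptional row now consists of a non-zero diagonal entry alone, and $\Psi$ has become the invertible matrix above. So the determinant of this block is not zero either.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} 2)]
The class $G$ of Section \ref{sect:flux} is integral and self-dual, and it has charge $140$ by \eqref{eq:charge}. It lies in $H$, so it is orthogonal to all products of two divisor classes by Lemma \ref{lem:top}. The family over $B$ in Section \ref{sect:char} satisfies Set-up \ref{set-up}. By Theorems \ref{thm:det} and \ref{thm:isolation}, the point $0$ is isolated in the self-dual locus of $G$. Since $(B,0)$ is the Kuranishi space of $Y$, the theorem follows.
\end{proof}

\end{document}
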